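# One-sided breakdown of quantum-to-classical correspondence for diffusion at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical diffusion coefficient of a particle on a chain does not depend on the spatial correlations of its thermal environment. Shapira and Cohen showed that the quantum coefficient does. Their result is one term of a high-temperature expansion, and its value depends on how the Ohmic bath is approximated. We keep the full quantum spectrum of the bath and work in the weak-coupling (golden rule) limit. We prove that the quantum coefficient exceeds the classical one at every finite temperature and for every spatial correlation, except for Caldeira-Leggett coupling, where the two are equal. We also find the high-temperature coefficient without ambiguity, the leading correction for long-range correlations at all temperatures, and a $T^{-1/2}$ divergence for short-range correlations at low temperature.

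## I. Introduction

Classically, a Brownian particle is sensitive only to the temperature of its environment and to the intensity of the random force. A quantum particle is also diffracted by the fluctuating potential. The question is how much of this diffraction survives in the long-time diffusion.

### A. Brownian motion

Consider the band $E(p)=-c\cos p$, with $\hbar$ and the lattice constant set to unity. The semiclassical equations are $\dot x=c\sin p$ and $\dot p=-\eta\dot x+f$, where $f$ is white noise of intensity $\nu=2\eta T$. They give [1]

$$D_{\rm cl}=\frac{T}{\eta}\left[1-\frac{1}{I_0(z)^2}\right],\qquad z\equiv\frac cT .\tag{1}$$

Here $I_n$ is the modified Bessel function, whose argument is $z$ unless shown. The correlation length $\ell$ of the environment does not appear.

### B. Quantum signature

**What is known.–** Using an Ohmic master equation, Shapira and Cohen [1] obtained $D\propto(c^2/\nu)[1+Az^2]$ at high temperature. For a spatially uniform force $A=-5/16$, in agreement with Eq. (1). For independent baths on the sites they obtained $A=+1/16$ or $A=-1/32$, depending on how detailed balance is implemented. The term that displays the breakdown of correspondence was thus undetermined, even in sign.

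**Main statement.–** At weak coupling the breakdown is unambiguous, and it always has the same direction. Any spatial non-uniformity of the random force makes $D$ strictly larger than $D_{\rm cl}$, at every finite temperature.

### C. Tight binding model

The Hamiltonian is $-c\cos\boldsymbol p+\sum_j|j\rangle\langle j|\,U_j+H_{\rm bath}$, with $U_j$ linear in the bath oscillators. The force on a bond is $f_j=U_j-U_{j+1}$. A homogeneous Ohmic environment is defined by

$$\int dt\,e^{i\omega t}\langle f_j(t)f_0(0)\rangle=\nu\,N\!\left(\frac{\omega}{T}\right)\int M(dk)\,e^{ikj},\qquad N(x)=\frac{x}{1-e^{-x}} .\tag{2}$$

The spatial spectrum $M$ is an arbitrary even probability measure on $[-\pi,\pi]$, independent of $T$. The zero-frequency intensity of $U_r-U_0$ is $\nu w(r)$, and we define

$$w(r)=\int M(dk)\frac{\sin^2(kr/2)}{\sin^2(k/2)},\qquad \chi\equiv\frac{w(2)}{4}=\int M(dk)\cos^2\frac k2 .\tag{3}$$

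Thus $2\chi-1$ is the correlation coefficient of the forces on adjacent bonds. We follow the terminology of [1]:

- **X-coupling** is the uniform force of Caldeira and Leggett [2]. It has $M=\delta_0$, and it is the only case with $\chi=1$.
- **S-coupling** means independent site baths of intensity $\nu_S$. It has $\nu=2\nu_S$, $M(dk)=\sin^2(k/2)\,dk/\pi$ and $\chi=1/4$.
- **B-coupling** means independent baths of intensity $\nu_B$ that modulate the hopping. It is not of the form (2), and we treat it only at high temperature.

### D. Regime of validity

We take the coupling to zero at fixed $c$ and $T$, with a bath cutoff far above the bandwidth. The momentum then obeys a golden rule rate equation. This equation is our starting point, and the results below are exact statements about it. The ratio $c/T$ is unrestricted.

### E. Relation to past studies

Spatially correlated Ohmic baths were studied in [3], and diffusion on a noisy chain in [4,5]. Ref. [1] reduced its master equation to an effective rate equation for the momentum. We use an equation of the same form, with the exact thermal factor $N$ in place of its approximations.

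For S-coupling the rate equation has been derived from the Hamiltonian. De Roeck, Fröhlich and Pizzo [6] assume bath correlations that decay exponentially in time. They prove diffusion at small fixed coupling, with a coefficient that agrees with the golden rule value to leading order in the coupling.

Our main tool is Kohler's variational principle [7]. We also use the fact that a rate $N(x)$ represents a resistor with exponentially varying resistivity, an idea familiar from the Scharfetter-Gummel scheme [8]. The new step is to place these resistors along chords of the momentum circle.

### F. Outline

Section II lists the results. Section III sets up the variational problem, and Section IV solves its semiclassical version. Section V proves the main inequality. Sections VI and VII derive the limiting formulas.

## II. Overview of main results

### A. Arbitrary temperature and correlations

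Define

$$\kappa(z)=\frac{I_0(2z)-I_0(z)^2}{I_0(z)^3-I_0(z)},\qquad R(k,y)=\sqrt{\cos^2\tfrac k2+y^2\sin^2\tfrac k2}.\tag{4}$$

For $z>0$ one has $0<\kappa<1$, and $\kappa\to0$ as $z\to\infty$. Let $M_0$ be the weight of $M$ at $k=0$. Then for every $M$ and every $T$,

$$\boxed{\;M_0\ \le\ \frac{D_{\rm cl}}{D}\ \le\ \int M(dk)\int_0^1dy\,\kappa^{1-R}\ \le\ 1-\tfrac13(1-\chi)(1-\kappa)\;}\tag{5}$$

Hence $D\ge D_{\rm cl}$, and equality at a single finite temperature forces X-coupling. Dominated convergence also gives $D_{\rm cl}/D\to M_0$ as $T\to0$. In that limit the ratio $D/D_{\rm cl}$ diverges unless the force has a strictly uniform component.

### B. High temperature

In this subsection and the next we assume $\lambda\equiv\inf_{r\ge1}w(r)>0$. If $w$ is non-decreasing, then $\lambda=1$. We find

$$D=\frac{c^2}{\nu}\left[1+Az^2+O(z^4)\right],\qquad A=\frac{1}{16\chi}-\frac{5}{24}-\frac{\chi}{6}.\tag{6}$$

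The environment enters only through $\chi$. Since $A$ is strictly decreasing in $\chi$, a measurement of $A$ determines it. The comparison with [1] is as follows.

| Thermal factor | X | S | B |
|---|---|---|---|
| "Ohmic" scheme of [1], $1+x/2$ | $-5/16$ | $1/16$ | $0$ |
| "Boltzmann" scheme of [1], $e^{x/2}$ | $-5/16$ | $-1/32$ | $-1/16$ |
| Exact, $N(x)$ | $-5/16$ | $\mathbf{0}$ | $\mathbf{-1/24}$ |

For S-coupling the first correction is of fourth order:

$$D=\frac{c^2}{2\nu_S}\left[1-\frac{z^4}{576}+O(z^6)\right].\tag{7}$$

### C. Long-range correlations

At any fixed temperature,

$$\frac{D}{D_{\rm cl}}=1+(1-\chi)\,G(z)+O\!\left(\int M(dk)\,k^4\right),\qquad G(z)=\frac13\left[\frac{zI_1(2I_0^2-1)}{I_0(I_0^2-1)}-1\right].\tag{8}$$

The implied constant depends only on $z$ and $\lambda$. For site correlations $e^{-r^2/2\ell^2}$, the correction is $3G(z)/(4\ell^2)+O(\ell^{-4})$.

One has $G\simeq11z^2/48$ for $z\ll1$ and $G\simeq2z/3$ for $z\gg1$. The breakdown is therefore of second order in $1/T$ only above the bandwidth. Below the bandwidth it is of first order.

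### D. Short-range correlations at low temperature

Let $M(dk)=4\sin^2(k/2)\,g(k)\,dk/2\pi$, with $g$ continuous and strictly positive. S-coupling has $g=1/2$. As $T\to0$,

$$D\simeq\frac{K}{2g(0)}\,\frac{c^{3/2}}{\eta\,T^{1/2}},\qquad K=\sqrt{8\pi}\int_{-\infty}^{\infty}\frac{\xi^2e^{-\xi^2}}{h(\xi)}\,d\xi,\qquad h(\xi)=\int_{-\infty}^{\infty}N(\xi^2-\xi'^2)\,d\xi' .\tag{9}$$

At fixed $\eta$ the quantum coefficient diverges, while $D_{\rm cl}$ vanishes.

## III. The Ohmic rate equation

Write $s=\sin(k/2)$ and $u=\cos(k/2)$. An overline denotes the uniform average over the momentum circle. The golden rule rate for $p\to p+k$ is

$$\frac{\nu\,M(dk)}{4s^2}\;N\!\left(\frac{E(p)-E(p+k)}{T}\right).\tag{10}$$

Weight at $k=0$ is understood as a limit, and gives the Fokker-Planck generator $(\nu/2)(\partial_p^2-z\sin p\,\partial_p)$. The process obeys detailed balance with respect to $\rho=e^{z\cos p}/I_0$.

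Label a jump by its midpoint, so that it connects $p\mp k/2$. Let $E_\mp$ be the energies of its ends. The equilibrium flux is proportional to

$$\sigma_k(p)=\frac{(E_+-E_-)/T}{e^{E_+/T}-e^{E_-/T}}=e^{zu\cos p}\,\frac{zs\sin p}{\sinh(zs\sin p)} .$$

Equivalently,

$$\frac1{\sigma_k(p)}=\frac12\int_{-1}^1dy\;e^{-z(u\cos p-ys\sin p)} .\tag{11}$$

For a smooth periodic function $\phi$, define

$$\nabla_k\phi=\frac{\phi(p+k/2)-\phi(p-k/2)}{2s},\qquad Q_k(\phi)=\overline{\sigma_k(\nabla_k\phi)^2},$$

$$Q(\phi)=\int M(dk)\,Q_k(\phi),\qquad J(\phi)=\overline{e^{z\cos p}\sin p\;\phi}.$$

In particular $Q_0(\phi)=\overline{e^{z\cos p}\phi'^2}$.

The generator $L$ of the process is self-adjoint with weight $\rho$, and $\langle\phi,-L\phi\rangle=(\nu/2I_0)\,Q(\phi)$. With $v=c\sin p$, the spectral theorem gives

$$D=\int_0^\infty\langle v(t)v(0)\rangle\,dt=\sup_\phi\,[2\langle v\phi\rangle-\langle\phi,-L\phi\rangle].$$

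After rescaling $\phi$ this becomes

$$D=\frac{2c^2}{\nu I_0}\,F,\qquad F=\sup_\phi\,[2J(\phi)-Q(\phi)]=\sup_\phi\frac{J(\phi)^2}{Q(\phi)} .\tag{12}$$

The value $+\infty$ is allowed. By reflection symmetry it suffices to consider odd $\phi$.

**Error control.–** Write $Q(\phi)=\overline{\phi\,\mathcal K\phi}$, where $\mathcal K\phi=-\int M(dk)\,\nabla_k(\sigma_k\nabla_k\phi)$. Equation (11) gives $\sigma_k\ge e^{-z}$. For odd $\psi$ with Fourier coefficients $\psi_r$, it follows that

$$Q(\psi)\ge e^{-z}\sum_{r\ne0}w(r)|\psi_r|^2\ge\lambda e^{-z}\,\overline{\psi^2}.$$

Let $\phi$ be an odd trial function, with residual $\epsilon=e^{z\cos p}\sin p-\mathcal K\phi$. Replacing $\phi$ by $\phi+\psi$ changes $2J-Q$ by $2\overline{\psi\epsilon}-Q(\psi)$. Maximizing over $\psi$ gives

$$0\le F-[2J(\phi)-Q(\phi)]\le\lambda^{-1}e^{z}\,\overline{\epsilon^2}.\tag{13}$$

**Technical note.–** We normalize $\nu$ by the force on a bond, as in the appendix of [1]. Then $D\to c^2/\nu$ at infinite temperature whenever $\lambda>0$, and no free prefactor remains. One could instead define $\nu$ as the second moment of the momentum transfer. Since $k^2\ge4s^2$, this lowers $D_{\rm cl}$ and preserves $D\ge D_{\rm cl}$.

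## IV. Semiclassical analysis

For $Q=Q_0$, introduce the odd periodic function $\phi_0$ with

$$\phi_0'=1-\frac{e^{-z\cos p}}{I_0}.\tag{14}$$

It satisfies $-(e^{z\cos p}\phi_0')'=z\sin p\,e^{z\cos p}$, so $\phi_0/z$ is the maximizer of $2J-Q_0$. Direct averaging gives

$$Q_0(\phi_0)=zJ(\phi_0)=q\equiv I_0-\frac1{I_0},\qquad \overline{\phi_0'^2}=\frac{I_0(2z)}{I_0^2}-1=\kappa\,q .\tag{15}$$

Hence $F=q/z^2$, which reproduces Eq. (1).

For general $M$ we have $Q\ge M_0Q_0$, which proves the first inequality in (5). Using $\phi_0$ as a trial function in (12) gives

$$\frac{D_{\rm cl}}{D}\le\frac1q\int M(dk)\,Q_k(\phi_0).\tag{16}$$

It remains to bound $Q_k(\phi_0)$ for each $k$.

## V. The quantum analysis

### A. Jumps as chords

Equation (11) is the resistance of a wire with resistivity $e^{E/T}$, where $E$ is interpolated linearly between the ends of the jump. For a convex dispersion on the line, the interpolated energy lies above the true one, and the comparison with the classical problem is immediate.

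The cosine band is not convex. However, $E$ is a linear function on the plane in which the momentum circle $e^{ip}$ is embedded. We therefore let the wire run along the chord

$$e^{ip}(u+iys)=R\,e^{i\theta},\qquad -1\le y\le1 .$$

Take $0<k\le\pi$. The radius $R$ is given by (4), and $\theta=p+\alpha$, with $\cos\alpha=u/R$ and $\sin\alpha=ys/R$. Neither $R$ nor $\alpha$ depends on $p$. Equation (11) now reads

$$\frac1{\sigma_k}=\frac12\int_{-1}^1e^{-zR\cos\theta}\,dy .$$

Extend an odd function $\phi$ from the circle to the disc as $R\,\phi(\theta)$. Along the chord, $dR/dy=s\sin\alpha$ and $R\,d\theta/dy=s\cos\alpha$. The extension is Lipschitz, so the case $k=\pi$ is also covered. Integrating its derivative along the chord gives

$$\nabla_k\phi=\frac12\int_{-1}^1\left[\sin\alpha\;\phi(\theta)+\cos\alpha\;\phi'(\theta)\right]dy .$$

The Cauchy-Schwarz inequality then yields

$$\sigma_k(\nabla_k\phi)^2\le\frac12\int_{-1}^1e^{zR\cos\theta}\left[\sin\alpha\;\phi(\theta)+\cos\alpha\;\phi'(\theta)\right]^2dy .$$

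At fixed $y$, the average over $p$ is an average over $\theta$. The cross term vanishes because $\phi\phi'$ is odd. Therefore

$$Q_k(\phi)\le\int_0^1\left[\sin^2\!\alpha\;\overline{e^{zR\cos\theta}\phi^2}+\cos^2\!\alpha\;\overline{e^{zR\cos\theta}\phi'^2}\right]dy .\tag{17}$$

### B. Comparison with the classical problem

Appendix A shows that for every real $a$ and every smooth odd periodic $\phi$,

$$\overline{e^{a\cos\theta}\phi^2}\le\overline{e^{a\cos\theta}\phi'^2}.\tag{18}$$

With $a=zR$, the bracket in (17) is thus at most $\overline{e^{zR\cos\theta}\phi'^2}$. By Hölder's inequality, this is at most

$$\left(\overline{\phi'^2}\right)^{1-R}Q_0(\phi)^R .$$

Setting $\phi=\phi_0$ and using (15), we get

$$Q_k(\phi_0)\le q\int_0^1\kappa^{1-R}\,dy .\tag{19}$$

This also holds at $k=0$, where $R=1$. Together with (16), it proves the second inequality in (5).

Appendix B shows that $\kappa<1$. Convexity of the exponential gives $\kappa^{1-R}\le1-(1-\kappa)(1-R)$. Moreover,

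$$1-R\ge\tfrac12(1-R^2)=\tfrac12s^2(1-y^2).$$

The integral of the right side over $y$ and $M$ is $(1-\chi)/3$. This completes the proof of (5).

### C. Extensions

**Bath cutoff.–** Multiplying the spectrum (2) by an even cutoff function, at most $1$ and equal to $1$ at $\omega=0$, lowers $Q$ and leaves $Q_0$ unchanged. Hence (5) remains true.

A Gaussian cutoff gives exponentially decaying bath correlations at $T>0$, as required in [6]. For S-coupling, the strict inequality $D>D_{\rm cl}$ therefore holds also for the full Hamiltonian dynamics, at any given temperature and sufficiently small nonzero coupling.

**Higher dimensions.–** On a hypercubic lattice, define $\nu$ and $M$ by the force along the first axis. Use the trial function $\phi_0(p_1)$, and draw a chord in each momentum component with a common parameter $y$. Each transverse average contributes to (17) a factor $I_0(zR_j)/I_0(z)\le1$. The upper bounds in (5) thus hold for $D_{11}$ in any dimension.

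## VI. Expansions

### A. High temperature

To locate the ambiguity of [1], allow a general smooth thermal factor that obeys detailed balance, $e^{x/2}[1+bx^2+O(x^4)]$. The exact factor $N$ has $b=-1/24$, and the Boltzmann scheme has $b=0$. The factor $1+x/2$ agrees with $b=-1/8$ through second order. Then

$$\sigma_k=1+zu\cos p+z^2\left(\tfrac12u^2\cos^2p+4bs^2\sin^2p\right)+O(z^3).$$

Take $\phi=\sin p+\gamma z\sin2p$, for which $\nabla_k\phi=\cos p+2\gamma zu\cos2p$. The residual is

$$\epsilon=z\left[\tfrac12-\chi(1+4\gamma)\right]\sin2p+O(z^2).$$

The estimate is uniform in $M$, because $|\nabla_k\psi|\le(\pi/2)\sup|\psi'|$. Choose $\gamma=(1-2\chi)/(8\chi)$, which is bounded since $\chi\ge\lambda/4$. By (13), the trial value of $F$ is then accurate to $O(z^4)$.

Both $J$ and $Q$ are even in $z$, as the shift $p\to p+\pi$ shows. Up to $O(z^4)$,

$$J=\frac12+z^2\left(\frac1{16}+\frac\gamma4\right),\qquad Q=\frac12+z^2\left(\frac{3\chi}{16}+\frac{b(1-\chi)}2+\gamma\chi+2\gamma^2\chi\right).$$

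Inserting these in (12), with $I_0=1+z^2/4+O(z^4)$, gives

$$A=\frac1{16\chi}-\frac14-\frac\chi8-b\,(1-\chi).\tag{20}$$

For $b=-1/24$ this is Eq. (6). At $\chi=1/4$, the choices $b=-1/8$ and $b=0$ reproduce the two values in [1]. The ambiguity is thus the $x^2$ term of $N=1+x/2+x^2/12+\dots$, which neither scheme gets right. It drops out only for $\chi=1$.

A cutoff factor $1-\omega^2/\omega_c^2+\dots$ shifts $b$ by $-T^2/\omega_c^2$. This adds the temperature-independent constant $(1-\chi)c^2/\omega_c^2$ to the bracket in (6).

### B. B-coupling

Here the rates are those of S-coupling multiplied by $4\cos^2p$, where $p$ is the midpoint of the jump [1]. The incoherent hopping term $D_\perp$ of [1] is of relative order $\eta^2$ and vanishes in our limit.

At $z=0$ the harmonic $\sin p$ relaxes at rate $3\nu_B$, and the higher odd harmonics at rate $2\nu_B$. An estimate of the form (13) therefore holds again. For the same trial function, $J$ is unchanged and

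$$Q=\frac32+z^2\left(\frac5{32}+\frac{3b}4+\gamma+\gamma^2\right)+O(z^4).$$

The ratio $J^2/Q$ is maximal at $\gamma=1/4$, where $\phi/3$ has residual $O(z^2)$. With $\nu=2\nu_B$ in (12), we obtain

$$D=\frac{c^2}{6\nu_B}\left[1-\left(\frac1{16}+\frac b2\right)z^2+O(z^4)\right].$$

This gives the last column of the table.

### C. Long-range correlations

Take the trial function $\phi_0/z$. The expression $\nabla_k(\sigma_k\nabla_k\phi_0)$ is smooth and even in $k$, so the residual is $O(\int M\,k^2)$. Since $(\int M\,k^2)^2\le\int M\,k^4$, Eq. (13) gives

$$\frac{D}{D_{\rm cl}}=2-\frac{Q(\phi_0)}{q}+O\!\left(\int M\,k^4\right).$$

Expanding $\sigma_k$ and $\nabla_k$ in $k$,

$$Q_k(\phi_0)-q=\frac{k^2}{24}\,\overline{e^{z\cos p}\left[(2-3z\cos p-z^2\sin^2p)\,\phi_0'^2+2\phi_0'\phi_0'''\right]}+O(k^4).$$

From (14), the required averages are

$$\overline{e^{z\cos p}\phi_0'^2\,z\cos p}=zI_1\left(1-I_0^{-2}\right),$$

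$$\overline{e^{z\cos p}\phi_0'^2\,z^2\sin^2p}=zI_1\left(1+I_0^{-2}\right)-\frac{z^2}{I_0},$$

$$\overline{e^{z\cos p}\phi_0'\phi_0'''}=-\frac{z^2}{2I_0}.$$

Therefore

$$Q_k(\phi_0)-q=\frac{k^2}{12}\left[q-zI_1\left(2-I_0^{-2}\right)\right]+O(k^4).$$

Equation (8) follows from $\int M\,k^2=4(1-\chi)+O(\int M\,k^4)$.

As a check, Eq. (6) can be written as $A+5/16=(1-\chi)(3+8\chi)/(48\chi)$. Near $\chi=1$ this agrees with $G\simeq11z^2/48$.

For $z\gg1$, the correction in (8) becomes $\int M\,k^2/(6\mathsf mT)$, with band mass $\mathsf m=1/c$. This limiting form is known in another guise. It matches the weak Coulomb blockade correction $E_c/3T$ of a tunnel junction [9], with the recoil energy $k^2/2\mathsf m$ in the role of $E_c$.

## VII. Short-range correlations

Suppose the rate for $p\to p'$ is $\nu\,g(p,p')\,N\,dp'/2\pi$, with $g$ symmetric and even in each argument separately. The gain term then vanishes on odd functions, and the standard relaxation-time formula is exact:

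$$D=c^2\,\overline{\frac{\rho\,\sin^2p}{\Gamma}},\qquad \Gamma(p)=\nu\int\frac{dp'}{2\pi}\,g(p,p')\,N\big(z(\cos p'-\cos p)\big).\tag{21}$$

### A. S-coupling

With $\nu g=\nu_S$, Eq. (21) solves S-coupling at all temperatures. Writing $C=\cos p$,

$$\frac{\Gamma}{\nu_S}=1-\frac{zC}2+z^2\left(\frac{C^2}{12}+\frac1{24}\right)-\frac{z^4}{720}\left(C^4+3C^2+\frac38\right)+O(z^6).$$

With the weight $2\sin^2p$, the averages of $C^2$ and $C^4$ are $1/4$ and $1/8$. Hence

$$2\nu_S\,\overline{e^{zC}\sin^2p/\Gamma}=1+\frac{z^2}4+\frac{z^4}{72}+O(z^6).$$

Division by $I_0=1+z^2/4+z^4/64+\dots$ gives Eq. (7).

### B. Low temperature

A general kernel $g(p'-p)$ lacks the separate evenness, so we bound it by kernels that have it. Fix $\delta>0$. When $|p|,|p'|\le\delta$, let $g_+(p,p')$ and $g_-(p,p')$ be the maximum and minimum of $g(k)$ over $|k|\le2\delta$. Elsewhere let them be its global maximum and minimum.

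By (12), $D$ decreases when the rates increase. Therefore $D_+\le D\le D_-$, where $D_\pm$ are given by (21) with $g_\pm$.

Substitute $\xi=\sqrt{2z}\,\sin(p/2)$, so that $z(1-\cos p)=\xi^2$. For fixed $\xi$ and $z\to\infty$,

$$\frac{\sqrt{2\pi^2z}}{\nu}\,\Gamma_\pm\ \longrightarrow\ g_\pm(0,0)\,h(\xi).$$

Because $N$ is increasing, the left side is bounded below by $(\min g)\int_{-1}^1N(-\xi'^2)\,d\xi'>0$ for $z\ge1$. Also,

$$z\,\rho\,\sin^2p\,\frac{dp}{2\pi}=[1+o(1)]\,\frac{2\xi^2e^{-\xi^2}}{\sqrt\pi}\sqrt{1-\frac{\xi^2}{2z}}\;d\xi ,$$

where the $o(1)$ does not depend on $\xi$. Dominated convergence gives

$$\frac{\nu\sqrt z}{c^2}\,D_\pm\ \longrightarrow\ \frac{K}{g_\pm(0,0)} .$$

Letting $\delta\to0$ proves Eq. (9).

## VIII. Discussion

In terms of the mobility $\mu=D/T$, Eq. (5) says that at weak coupling a uniform force brakes the particle more effectively than any other of the same intensity. The mechanism is clearest at low temperature. A component of the force with wavenumber $k$ can act only by transferring the whole momentum $k$, and it freezes out once the recoil energy exceeds $T$. Only the strictly uniform component survives as $T\to0$.

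Ref. [5] anticipated a mobility of order $1/\eta$ for $T\ll c$. For short-range environments, Eq. (9) gives instead $\mu\propto\eta^{-1}(c/T)^{3/2}$. The thermal scattering rate there is of order $\eta T\sqrt{T/c}\ll T$, consistent with the use of the golden rule.

A large $\ell$ does not by itself restore correspondence. Exponential site correlations $e^{-|r|/\ell}$ have $\chi=(1+e^{-1/\ell})/4$. As $\ell\to\infty$ they give $A\to-1/6$ rather than $-5/16$, because the force remains rough on the lattice scale.

Two questions remain open here. We have not derived the rate equation from the Hamiltonian for general $M$, and we make no claim at strong coupling, where the bath also renormalizes the hopping.

## Appendix A: A weighted Poincaré inequality

We prove (18) by the usual ground-state substitution. Let $\Psi=\sin\theta\;e^{-(a/3)\cos\theta}$. Differentiation gives

$$-\Psi''+a\sin\theta\;\Psi'=\left(1+\tfrac29a^2\sin^2\theta\right)\Psi .$$

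A smooth odd periodic $\phi$ vanishes at $0$ and $\pi$, so $\phi/\Psi$ is smooth. Integration by parts yields

$$\overline{e^{a\cos\theta}\phi'^2}=\overline{e^{a\cos\theta}\,\Psi^2\left[(\phi/\Psi)'\right]^2}+\overline{e^{a\cos\theta}\left(1+\tfrac29a^2\sin^2\theta\right)\phi^2}.$$

The right side is at least $\overline{e^{a\cos\theta}\phi^2}$.

## Appendix B: The bound on $\kappa$

Positivity of $\kappa$ follows from (15). Its limit at large $z$ follows from $I_0\simeq e^z/\sqrt{2\pi z}$.

To prove $\kappa<1$, expand in the terms $(z/2)^{2n}/(n!)^2$. The functions $I_0$, $I_0^2$, $I_0^3$ and $I_0(2z)$ have the respective coefficients

$$1,\qquad\binom{2n}n,\qquad a_n=\sum_{i+j+l=n}\left(\frac{n!}{i!\,j!\,l!}\right)^2,\qquad4^n .$$

Thus $I_0^3+I_0^2-I_0-I_0(2z)$ has coefficients $a_n+\binom{2n}n-1-4^n$. For $n=0,1,2$ they equal $0,0,4$.

For $n\ge3$, the Cauchy-Schwarz inequality gives $a_n\ge9^n/\binom{n+2}2$. This exceeds $4^n$ at $n=3$. From $n$ to $n+1$ the ratio of the two grows by the factor $9(n+1)/[4(n+3)]>1$.

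All the coefficients are therefore non-negative, and they are positive for $n\ge2$. Hence $\kappa<1$ for $z>0$.

## References

[1] D. Shapira and D. Cohen, *Breakdown of quantum-to-classical correspondence for diffusion in high temperature thermal environment*, arXiv:2007.10738.

[2] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[3] D. Cohen, *Unified model for the study of diffusion, localization and dissipation*, Phys. Rev. E **55**, 1422 (1997).

[4] M. Esposito and P. Gaspard, *Exactly solvable model of quantum diffusion*, J. Stat. Phys. **121**, 463 (2005).

[5] D. Shapira and D. Cohen, *Quantum stochastic transport along chains*, arXiv:1907.01993.

[6] W. De Roeck, J. Fröhlich and A. Pizzo, *Quantum Brownian motion in a simple model system*, arXiv:0810.4537.

[7] M. Kohler, Z. Phys. **124**, 772 (1948); J. M. Ziman, *Electrons and Phonons* (Oxford, 1960), Ch. 7.

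[8] D. L. Scharfetter and H. K. Gummel, IEEE Trans. Electron Devices **16**, 64 (1969).

[9] J. P. Pekola, K. P. Hirvi, J. P. Kauppinen and M. A. Paalanen, Phys. Rev. Lett. **73**, 2903 (1994); G. Göppert, X. Wang and H. Grabert, *High temperature anomaly of the conductance of a tunnel junction*, arXiv:cond-mat/9702242.
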